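\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\ux}{{\boldsymbol x}}
\newcommand{\ut}{{\boldsymbol t}}
\newcommand{\uw}{{\boldsymbol w}}
\newcommand{\Kx}{K[[\ux]]}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\jj}{j}
\DeclareMathOperator{\tj}{tj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Char}{char}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Finite Determinacy in Any Characteristic]{A Short Proof of the
Finite Determinacy Theorem in Any Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

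\begin{abstract}
  We give a short proof, over any field, of the theorem of Boubakri,
  Greuel and Markwig that a power series is finitely right
  respectively contact determined exactly when its Milnor respectively
  Tjurina number is finite. One implication, including their
  determinacy bounds, comes from a single congruence and the ordinary
  implicit function theorem. The other is a count of monomials. Each
  argument treats both equivalence relations at once. Moreover, we
  examine the two ideal inclusions on which the original proof of the
  converse was based. We prove the one for right equivalence and give
  a counterexample to the one for contact equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of any characteristic, let
$\Kx=K[[x_1,\ldots,x_n]]$ with $n\geq1$, and let $\m$ be the maximal
ideal of this ring. For $0\neq f\in\Kx$ we write $\ord(f)$ for the
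least degree of a term of $f$ and $\jet_k(f)$ for the sum of its terms
of degree at most $k$.

Two series $f$ and $g$ are \emph{contact equivalent}, $f\sim_c g$, if
$g=u\cdot\varphi(f)$ for a unit $u$ and a $K$-algebra automorphism
$\varphi$ of $\Kx$. They are \emph{right equivalent}, $f\sim_r g$, if
one can take $u=1$. The ideals
$\jj(f)=\langle f_{x_1},\ldots,f_{x_n}\rangle$ and
$\tj(f)=\langle f\rangle+\jj(f)$ define the \emph{Milnor number} and
the \emph{Tjurina number}
\[
  \mu(f)=\dim_K\Kx/\jj(f),\qquad \tau(f)=\dim_K\Kx/\tj(f).
\]
By the chain and product rules, $\mu$ is constant on right equivalence
classes and $\tau$ on contact equivalence classes. One calls $f$ an
\emph{isolated singularity} if $\mu(f)<\infty$, and
$R_f=\Kx/\langle f\rangle$ an \emph{isolated hypersurface singularity}
if $\tau(f)<\infty$. In characteristic $p>0$ the second condition is
strictly weaker: $x^p+y^{p+1}$ has $\tau=p^2$ and $\mu=\infty$.

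For either relation, $f$ is \emph{$k$-determined} if all elements of
$f+\m^{k+1}$ are equivalent to $f$, and \emph{finitely determined} if
this happens for some $k\geq1$. The subject of this paper is the
theorem of Boubakri, Greuel and Markwig \cite[Thm.~2.8]{BGM12} that
$f$ is finitely right respectively contact determined if and only if
$\mu(f)$ respectively $\tau(f)$ is finite (see
Theorem~\ref{thm:main}), together with their determinacy bounds (see
Corollary~\ref{cor:bounds}), which sharpen those of \cite{GK90}.

In \cite{BGM12} the bounds are obtained by composing infinitely many
coordinate changes and units. A shorter proof was given by Greuel and
Pfister \cite{GPf25} (see also \cite[Thm.~1.10]{Gre26}). It corrects an
approximate solution degree by degree, estimating at each step the
Taylor remainder and the change in the partial derivatives, and it
covers convergent series by means of Grauert's approximation theorem.
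We make one substitution instead, with an undetermined coefficient for
each monomial of degree $N+1$, where $N$ is the bound to be proved.
This leaves a system of equations whose Jacobian matrix at the origin
is the identity (see Theorem~\ref{thm:bound}). The device of
undetermined coefficients is that of Tougeron's implicit function
theorem \cite{Tou68}. In its classical form it applies to perturbations
in $\m\cdot\jj(f)^2$, as in Samuel's theorem \cite{Sam56}, and Belitskii
and Kerner \cite{BK16,Ker21} have developed the method into very
general determinacy criteria. Our version is arranged so that it yields
the bounds of \cite{BGM12} directly and so that the unit enters
linearly.

The proof of the converse in \cite{BGM12} assumes that orbit maps on
jet spaces are separable, which can fail \cite[Ex.~2.9]{GP18}. Greuel
and Pham \cite{GP19} gave a correct proof over any field. The simplest
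complete account known to us is \cite[Sec.~1]{Gre26}, and from these
two papers we take the idea of adding $x_1^d+\ldots+x_n^d$ to a jet of
$f$ and looking at the terms of highest degree. For right equivalence,
\cite{Gre26} then uses Gr\"obner bases, passes to the algebraic closure
and decomposes a finite algebra into its local factors. Contact
equivalence is treated by a separate argument with a one-parameter
family, for which a semicontinuity theorem for modules over
$K[t][[\ux]]$ is proved in \cite[Sec.~3]{GP19}. Svoray's recent
extension to matrices \cite{Svo26} rests on transversality and Bertini
theorems. We need none of these tools. Nakayama's Lemma bounds the
Milnor number of the perturbed jet $g$, and the contact case is then
the line $\tau(f)=\tau(g)\leq\mu(g)$ (see Theorem~\ref{thm:converse}).
It does not matter that $\mu(f)$ itself may be infinite.

The whole proof is contained in Section~\ref{sec:fd}.
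Section~\ref{sec:ti}, which is not needed for it, deals with the two
inclusions that served as an intermediate step in \cite{BGM12}. One of
them holds (see Proposition~\ref{prop:right}) and the other is false
(see Example~\ref{ex:contact}).

\section{Finite determinacy}\label{sec:fd}

We begin with a criterion for $N$-determinacy and deduce the bounds from
it. The converse comes afterwards. For a tuple $\uw=(w_1,\ldots,w_n)$
we abbreviate $\sum_i w_if_{x_i}$ to $\uw\cdot\nabla f$.

\begin{theorem}\label{thm:bound}
  Let $0\neq f\in\m$, and let $s\geq2$ and $N\geq1$ be integers with
  $N\leq 2s+\ord(f)-4$.
  \begin{enumerate}
  \item If $\m^{N+1}\subseteq\m^s\cdot\jj(f)$, then $f$ is right
    $N$-determined.
  \item If $\m^{N+1}\subseteq\m\cdot\langle f\rangle+\m^s\cdot\jj(f)$,
    then $f$ is contact $N$-determined.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $g=f+h_0$ with $h_0\in\m^{N+1}$, and let $h_1,\ldots,h_r$ be the
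  monomials of degree $N+1$. By hypothesis
  \[
    h_j=b_jf+\uw_j\cdot\nabla f\qquad(j=0,\ldots,r),
  \]
  where $b_j\in\m$, the entries of $\uw_j$ lie in $\m^s$, and all $b_j$
  vanish in case (a). Over $S=K[[\ux,t_1,\ldots,t_r]]$ we set
  \[
    b=b_0+\sum_{j=1}^r t_jb_j,\qquad
    \uw=\uw_0+\sum_{j=1}^r t_j\uw_j .
  \]
  When $f(\ux+\uw)$ is multiplied out, each term with two or more
  factors from $\uw$ has order at least $\ord(f)-2+2s\geq N+2$ in
  $\ux$. Also $bg-bf\in\m^{N+2}S$. Hence
  \[
    f(\ux+\uw)-(1-b)g\;\equiv\;f+\uw\cdot\nabla f-g+bf
    \;=\;\sum_{j=1}^r t_jh_j \pmod{\m^{N+2}S}.
  \]
  Since the $h_1,\ldots,h_r$ generate $\m^{N+1}$, this says that
  \[
    f(\ux+\uw)-(1-b)g=\sum_{j=1}^r(t_j-q_j)\,h_j
    \qquad\text{for some } q_j\in\m S.
  \]
  The system $t_j=q_j(\ux,\ut)$, $j=1,\ldots,r$, has a solution with
  all $t_j\in\m$. This is the ordinary implicit function theorem, and
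  it is immediate here: as $q_j\in\m S$, the map
  $\ut\mapsto(q_j(\ux,\ut))_j$ turns congruences modulo $\m^l$ into
  congruences modulo $\m^{l+1}$, so its iterates at $0$ converge to a
  fixed point.

  Substituting this solution we get $f(\ux+\uw)=(1-b)g$ in $\Kx$, with
  $b\in\m$, and with $b=0$ in case (a). The entries of $\uw$ lie in
  $\m^2$, so $\ux\mapsto\ux+\uw$ is an automorphism.
\end{proof}

The following standard form of Nakayama's Lemma serves for both
implications of the main theorem.

\begin{lemma}\label{lem:nakayama}
  Let $I\subseteq\Kx$ be an ideal and $c\geq0$ an integer with
  $\dim_K\Kx/(I+\m^{c+1})\leq c$. Then $\m^c\subseteq I$, and hence
  $\dim_K\Kx/I\leq c$.
\end{lemma}

\begin{proof}
  The $c+1$ inclusions $I+\m^{l+1}\subseteq I+\m^l$, $l=0,\ldots,c$,
  cannot all be strict. So $\m^l\subseteq I+\m^{l+1}$ for some
  $l\leq c$, and Nakayama's Lemma gives $\m^l\subseteq I$.
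\end{proof}

We can now read off the bounds of \cite[Thm.~2.1, Cor.~2.4]{BGM12}.

\begin{corollary}\label{cor:bounds}
  Let $0\neq f\in\m$ and let $k\geq0$ be an integer.
  \begin{enumerate}
  \item The inclusion $\m^{k+2}\subseteq\m^2\cdot\jj(f)$ implies right
    $(2k-\ord(f)+2)$-determinacy. It holds for $k=\mu(f)$ if this
    number is finite.
  \item The inclusion
    $\m^{k+2}\subseteq\m\cdot\langle f\rangle+\m^2\cdot\jj(f)$ implies
    contact $(2k-\ord(f)+2)$-determinacy. It holds for $k=\tau(f)$ if
    this number is finite.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Both right hand sides lie in $\m^{\ord(f)+1}$, so $s=k-\ord(f)+3$ is
  at least $2$. Multiply the inclusion by $\m^{s-2}$ and apply
  Theorem~\ref{thm:bound} with
  \[
    N=k+s-1=2s+\ord(f)-4=2k-\ord(f)+2.
  \]
  The remaining claims follow from Lemma~\ref{lem:nakayama}, which
  gives $\m^{\mu(f)}\subseteq\jj(f)$ respectively
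  $\m^{\tau(f)}\subseteq\tj(f)$.
\end{proof}

For the converse it is enough to compare $f$ with one polynomial.

\begin{theorem}\label{thm:converse}
  Let $0\neq f\in\m$ and $k\geq1$.
  \begin{enumerate}
  \item If $f$ is right $k$-determined, then $\mu(f)\leq(k+1)^n$.
  \item If $f$ is contact $k$-determined, then $\tau(f)\leq(k+1)^n$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Choose $d\in\{k+1,k+2\}$ non-zero in $K$, and set
  \[
    g=\jet_k(f)+x_1^d+\ldots+x_n^d\;\in\; f+\m^{k+1}.
  \]
  Then $g_{x_i}$ is $d\cdot x_i^{d-1}$ plus terms of lower degree.
  Modulo $\jj(g)$, a monomial divisible by some $x_i^{d-1}$ can thus be
  replaced by a polynomial of lower degree. Hence the $(d-1)^n$
  monomials divisible by no $x_i^{d-1}$ span $\Kx/(\jj(g)+\m^l)$ for
  every $l$, and Lemma~\ref{lem:nakayama} gives
  $\mu(g)\leq(d-1)^n\leq(k+1)^n$. In case (a) we have $\mu(f)=\mu(g)$,
  and in case (b) we have $\tau(f)=\tau(g)\leq\mu(g)$.
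\end{proof}

Corollary~\ref{cor:bounds} and Theorem~\ref{thm:converse} are the two
implications of the main theorem.

\begin{theorem}[Boubakri--Greuel--Markwig, Greuel--Pham]\label{thm:main}
  Let $K$ be any field and $0\neq f\in\m\subset\Kx$.
  \begin{enumerate}
  \item $f$ is finitely right determined if and only if
    $\mu(f)<\infty$.
  \item $f$ is finitely contact determined if and only if
    $\tau(f)<\infty$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  Completeness of $\Kx$ entered only through the implicit and inverse
  function theorems. These also hold for convergent power series over a
  real valued field (see \cite[Sec.~I.1.2]{GLS07}; the formal solution
  is unique, and its convergence may be tested over the completion of
  $K$). With $S=K\{\ux,\ut\}$ the same proofs therefore give the
  convergent versions in \cite{GPf25,Gre26}, without Grauert's
  approximation theorem.
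\end{remark}

\section{Tangent images}\label{sec:ti}

In this section $K$ is algebraically closed, as in \cite{BGM12}. The
ideals $\m\cdot\jj(f)$ and $\langle f\rangle+\m\cdot\jj(f)$ are called
the right and the contact \emph{tangent image} of $f$ \cite{GP18}. In
\cite[Thm.~2.5]{BGM12} it is asserted that the tangent image of a
$k$-determined series contains $\m^{k+1}$. Our proof of
Theorem~\ref{thm:main} bypasses this assertion, and we now decide how
much of it is true.

The original argument is valid whenever the orbit maps on high jets are
separable. For the right group this separability is studied by Svoray
\cite{Svo26}, so we make no claim of priority for the next statement.
The proof below is direct.

\begin{proposition}\label{prop:right}
  For every right $k$-determined $0\neq f\in\m$ we have
  $\m^{k+1}\subseteq\m\cdot\jj(f)$.
\end{proposition}

\begin{proof}
  We may assume that $J=\jj(f)$ is contained in $\m$. By
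  Theorem~\ref{thm:converse} there is an $l$ with $\m^l\subseteq J^2$.
  The $f_{x_i}$ are then a system of parameters in a regular local
  ring. So they form a regular sequence, and their classes are a basis
  of $J/J^2$ over $\Kx/J$ (see \cite[Thms.~16.2, 17.4, 17.8]{Mat86}).
  That is,
  \begin{equation}\label{eq:regular}
    \uw\cdot\nabla f\in J^2\quad\Longrightarrow\quad
    w_1,\ldots,w_n\in J.
  \end{equation}

  Let $h\in\m^{k+1}$. Since $\m^l\subseteq\m J$ we may assume
  $h\notin\m^l$. The linear algebraic group $G=\Aut_K(\Kx/\m^l)$ acts on
  $\Kx/\m^l$, and the orbit of $f$ contains the line $f+Kh$. On the
  preimage $X\subseteq G$ of this line, $\varphi(f)=f+c(\varphi)h$
  defines a regular function $c$ which vanishes at the identity. The map
  from an algebraic group onto an orbit is open
  \cite[Thm.~5.3.2]{Spr98}, so $c:X\to K$ is open as well. Hence $c$ is
  non-constant on some irreducible component of $X$ through the
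  identity, and thus on some irreducible curve in $X$ through the
  identity. Parametrising a branch of this curve there, we obtain
  \[
    f\Big(\ux+\sum_{i\geq1}\uw_it^i\Big)\equiv
    f+h\cdot\sum_{i\geq1}c_it^i\pmod{\m^lK[[\ux,t]]},
  \]
  where the tuples $\uw_i$ have entries in $\m$ and the $c_i\in K$ are
  not all zero.

  Let $i$ be the least index such that $c_i\neq0$ or $\uw_i$ has an
  entry outside $J$. Comparing coefficients of $t^i$ gives
  $\uw_i\cdot\nabla f\equiv c_ih\pmod{J^2}$. By \eqref{eq:regular} and
  the choice of $i$ we cannot have $c_i=0$. Therefore
  $h\in\m J+J^2=\m J$.
\end{proof}

For contact equivalence the inclusion fails. We have not found a
counterexample in the literature.

\begin{example}\label{ex:contact}
  Let $\Char(K)=3$ and $f=x^{10}+y^{10}+x^5y^8\in K[[x,y]]$. We claim
  that $f$ is contact $15$-determined, although
  $\m^{16}\not\subseteq\tj(f)$. We have
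  \[
    f_x=x^9-x^4y^8,\qquad f_y=y^9-x^5y^7,\qquad f=xf_x+yf_y,
  \]
  so $\tj(f)=\jj(f)$. In every multiple of $f_x$ or of $f_y$ the
  coefficients of $x^{13}$, $x^3y^{10}$ and $x^8y^8$ add up to zero.
  Hence $x^8y^8\notin\tj(f)$.

  Each monomial of degree $17$ is divisible by $x^9$ or $y^9$. Thus
  $\m^{17}\subseteq\m^8\cdot\jj(f)+\m^{18}$, and
  $\m^{17}\subseteq\m^8\cdot\jj(f)$ by Nakayama's Lemma.
  Theorem~\ref{thm:bound} with $s=8$ shows that $f$ is contact
  $16$-determined. The same then holds for every series contact
  equivalent to $f$.

  Now let $g\in f+\m^{16}$. There are $\gamma\in K$ and forms $a,b$ of
  degree $7$ such that
  \[
    g\equiv f+\gamma^3x^8y^8+ax^9+by^9\pmod{\m^{17}}.
  \]
  For the unit $u=1+\gamma x$ we have $u^3=1+\gamma^3x^3$, and so
  \[
    f_1:=u^{-10}f(ux,uy)=x^{10}+y^{10}+u^3x^5y^8=f+\gamma^3x^8y^8.
  \]
  The series $f_2=f_1(x+a,y+b)$ is contact equivalent to $f$ and
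  congruent to $g$ modulo $\m^{17}$. It follows that
  $g\sim_c f_2\sim_c f$, which proves the claim.
\end{example}

\end{document}
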